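# REMOVABLE AND IRREMOVABLE ANOMALIES FOR RIGID PARTICLES

Claude

*Autonomous unpublished manuscript*

**Abstract**

The mixed Lorentz-gravitational anomaly reported for rigid particles is cancelled by a local counterterm, whatever the dependence on the extrinsic curvature. The real obstruction concerns self-adjointness. For a regular action depending on any number of world-line curvatures, the generator of reparametrisations has a Poincaré invariant self-adjoint extension whenever parity is conserved or the spacetime dimension is odd. In two dimensions an exact criterion is derived, and it shows that some parity violating actions are truly anomalous. With an internal spin added, the same mechanism gives an irremovable Lorentz anomaly in four dimensions.

## 1. Introduction

Rigid particles, whose action depends on the curvatures of their trajectory, are the world-line counterparts of the rigid strings of Polyakov and Kleinert [1]. Their classical mechanics is well understood [2,3], and particular models have been quantised in covariant form [4,5]. Govaerts [6,7] considered an arbitrary function of the first curvature, taking care to confine the velocity to the interior of the light-cone. He found that Lorentz boosts fail to commute with world-line reparametrisations, and concluded that neither these particles nor Polyakov's strings can be quantised consistently. He expected the same for the "degenerate" action, linear in the curvature, and for actions involving torsion. We know of no later work that decides the question for a general action.

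The present paper first shows that the anomaly of Ref. [6] is an artefact of operator ordering, and that the degenerate case has none either. A vanishing commutator does not ensure that finite gauge and Poincaré transformations can be implemented together, however. Our main results concern this stronger property.

(a) It holds for every regular parity invariant action, with any number of curvatures and in any dimension. In odd dimensions it holds without parity invariance.

(b) In two dimensions it fails exactly when one of two explicit integrals converges and the other diverges. This happens for smooth convex Lagrangians.

(c) In four dimensions there are rigid particles with internal spin for which reparametrisations are compatible with translations but not with the full Poincaré group.

Several ideas are borrowed. Ordering potentials in curvilinear coordinates go back to DeWitt [8], and the link between anomalies and operator domains to Esteve [9]. Constraints with incomplete flows are discussed in Refs. [10,11]. The conjugacy argument of Section 4 is a standard way of identifying dual representations [12].

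## 2. Classical Rigid Particles

We set $c=1$ and $d=D-1\geq1$, use a metric of mostly plus signature, and consider future directed time-like trajectories with action

$$S=-\int ds\ \mathcal L(k_1,\dots,k_N),\qquad 1\le N\le d .\tag{2.1}$$

Here $k_1$ is the extrinsic curvature, $k_2$ the torsion, and so on. Only $k_d$ carries a sign, which is reversed by parity. The action is therefore parity invariant if $N<d$ or if $\mathcal L$ is even in $k_d$. The models of Ref. [6] have $\mathcal L=\mu F(\kappa^2k_1^2)$.

We use the moving frame formulation [2]. Let $G=SO_0(1,d)$, and let $\Lambda=(e_0,\dots,e_d)\in G$ be a frame with $e_0=n=dx/ds$. The group $\hat K=O(1)^{N-1}\times O(D-N)$ acts by reversing $e_1,\dots,e_{N-1}$ and rotating $e_N,\dots,e_d$. Let $K$ be its subgroup of unit determinant, and put $Y=G/K$.

Let $V$ be spanned by the Lorentz generators in the planes $(a-1,a)$ with $1\le a<N$ and $(N-1,a)$ with $a\geq N$. The Frenet equations say that $\Lambda^{-1}d\Lambda/ds$ equals an element $k\in V$, modulo the Lie algebra of $K$. Thus $\mathcal L$ is a $K$-invariant function on $V$, and parity invariance means $\hat K$-invariance. Imposing these equations with multipliers gives

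$$S=\int d\tau\,\Big[P\cdot\dot x+\langle J,\Lambda^{-1}\dot\Lambda\rangle-\lambda\big(P\cdot n+\langle J,k\rangle+\mathcal L(k)\big)\Big].\tag{2.2}$$

We call $\mathcal L$ *regular* if $J|_V=-\partial\mathcal L/\partial k$ can be solved for $k$ and the function $h$ below is polynomially bounded. The phase space is then $T^*\mathbb R^D\times T^*Y$, with the single constraint

$$C=P\cdot n+h(J),\qquad h=\mathcal L-k\cdot\frac{\partial\mathcal L}{\partial k}.\tag{2.3}$$

This constraint generates translations in proper time.

For $N=1$, $Y$ is the velocity hyperboloid $H^d$, and $J$ is the momentum $p$ conjugate to $n$. Ref. [6] writes the velocity as $q=y^0n$, with $n=(w,\vec y)$ and $w=\sqrt{1+\vec y^{\,2}}$. It uses the conjugate momenta $R^0,\vec R$ and the constraints

$$\phi_1=y^0R^0,\qquad \phi_2=y^0\big[P\cdot n+\mu\,\Phi(\phi_1^2-p^2)\big],\qquad p^2=R^ig^{ij}R^j ,\tag{2.4}$$

where $g^{ij}=\delta^{ij}+y^iy^j$ and $\mu\Phi(-p^2)=h$. On the surface $\phi_1=0$ we have $\phi_2=y^0C$.

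## 3. The Invariant Ordering

The internal Lorentz generators of Ref. [6] act on $L^2(d\vec y)$ as $S^{0i}=-\frac12(R^iw+wR^i)$ and $S^{ij}=R^iy^j-R^jy^i$. The anomaly found there, in its simplest ordering, is

$$\big[S^{0i},-R^jg^{jl}R^l\big]=\frac{i\hbar^3}{2}\,\frac{y^i}{w^3}.\tag{3.1}$$

Any function $a(\vec y)$ obeys $[S^{0i},a]=i\hbar w\,\partial_ia$. Hence

$$\Big[S^{0i},\frac{\hbar^2}{4w^2}\Big]=-\frac{i\hbar^3}{2}\,\frac{y^i}{w^3},\tag{3.2}$$

and the two terms cancel.

The counterterm has a geometrical origin. Multiplication by $w^{1/2}$ maps $L^2(d\vec y)$ unitarily onto $L^2(H^d)$, whose measure is $d\vec y/w$. It turns the $S^{\mu\nu}$ into Killing vectors, so that their Casimir operator becomes the Laplacian $\Delta=w\,\partial_iw^{-1}g^{ij}\partial_j$. With $a_i=y^i/2w^2$ and $g^{ij}a_j=y^i/2$, we find

$$w^{-1/2}\Delta\,w^{1/2}=(\partial_i-a_i)g^{ij}(\partial_j+a_j)=\partial_ig^{ij}\partial_j+\frac{2d-1}{4}+\frac1{4w^2}.\tag{3.3}$$

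The invariant ordering of $p^2$ is therefore $\sum_i(S^{0i})^2-\sum_{i<j}(S^{ij})^2$. It was missed in Ref. [6] because only permutations of the factors $y^i$ and $R^i$ were allowed. For $d\geq2$ it is unique among differential operators up to a constant. Indeed, two choices differ by an invariant first-order operator, and $H^d$ has no non-zero invariant vector field.

The self-adjoint operator $\phi_1^2+\hbar^2\Delta$ commutes with $\phi_1$ and with the Poincaré group. So does any Borel function $\Phi$ of it, as well as $P\cdot n$, while $y^0$ is Poincaré invariant. Consequently, *for every $F$, the symmetrically ordered constraint $\phi_2$ commutes with all Poincaré generators and still obeys $[\phi_1,\phi_2]=-i\hbar\phi_2$.*

Consider next the degenerate case $\mathcal L=m+\alpha k_1$, with $m,\alpha>0$ and $D\geq3$. Its constraints are [4,7]

$$P\cdot n=-m,\qquad P\cdot p=0,\qquad p^2=\alpha^2,\tag{3.4}$$

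on the region $P^2+m^2=m\alpha k_1>0$. The first two are second class.

Let $X$ be the manifold of pairs $(P,n)$ in this region with $P\cdot n=-m$. Restricting the covector $-x\cdot dP+p\cdot dn$ to $X$ identifies $(-x,p)$ with $(-x+tn,\ p+t(P-mn))$ for all real $t$. Since $(P-mn)^2=P^2+m^2>0$, the condition $P\cdot p=0$ selects exactly one $t$. The second-class surface is thus $T^*X$ with its canonical symplectic form, and this identification is Poincaré covariant.

At fixed $P$, the velocity lies on a complete hypersurface $\Sigma_P\subset H^d$ of constant curvature $-P^2/(P^2+m^2)$, and $p$ is the momentum along it. The last constraint becomes $-\hbar^2\Delta_{\Sigma_P}-\alpha^2$ on $\int^\oplus dP\,L^2(\Sigma_P)$. It is essentially self-adjoint by completeness [13]. It is invariant because $g\in G$ maps $\Sigma_P$ isometrically onto $\Sigma_{gP}$. Hence *the degenerate case has no anomaly.* For time-like $P$ we recover Plyushchay's spectrum [4],

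$$M^2=\frac{m^2}{1+\hbar^2\ell(\ell+D-3)/\alpha^2},\qquad \ell=1,2,\dots\tag{3.5}$$

## 4. The Deficiency Representations

For a regular action the quantum states span $L^2(\mathbb R^D\times Y)$, on which the Poincaré group acts by

$$(U(a,g)\psi)(P,\Lambda)=e^{-iP\cdot a/\hbar}\,\psi(g^{-1}P,g^{-1}\Lambda).\tag{4.1}$$

We must first quantise $h$ in a way that respects its discrete symmetries. Call $r\in\hat K$ a *reversal* if $h(-rJ)=h(J)$. The matrix

$$r_0=\mathrm{diag}\big((-1)^{\min(a,N)}\big)_{a=0,\dots,d}\tag{4.2}$$

acts as $-1$ on $V$, so it is always a reversal. If parity is conserved, every element of $\hat K$ is one. To a reversal $r$ and an orthochronous Lorentz matrix $\sigma$ with $\det\sigma=\det r$, we associate the antiunitary operator

$$(\theta\psi)(\Lambda)=\overline{\psi(\sigma^{-1}\Lambda r)} .\tag{4.3}$$

An *admissible ordering* is a symmetric operator $\hat h:C_c^\infty(Y)\to L^2(Y)$ that commutes with $G$ and with all these $\theta$.

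Such orderings exist. For $N=1$ with parity conserved, $\mu\Phi(\hbar^2\Delta)$ is one. In general, choose a real $\hat K$-invariant function $\chi\in C_c^\infty(V)$ equal to 1 near the origin, and put

$$(\hat h\psi)(\Lambda)=\int_Vd\xi\ \tilde h(\xi)\chi(\xi)\,\psi(\Lambda e^{\xi}),\qquad \tilde h(\xi)=\int\frac{dJ\ h(J)}{(2\pi\hbar)^{\dim V}}\,e^{-i\langle J,\xi\rangle/\hbar}.\tag{4.4}$$

For polynomial $h$ this is the Weyl ordering. Being a right convolution with a compactly supported $K$-invariant distribution, it preserves $C_c^\infty(Y)$ and commutes with $G$. The relations $\overline{\tilde h(\xi)}=\tilde h(-\xi)=\tilde h(r\xi)$ show that it is symmetric and commutes with $\theta$.

The operator $C=P\cdot n+\hat h$ is now symmetric and Poincaré invariant on $C_c^\infty(\mathbb R^D)\otimes C_c^\infty(Y)$. Finite gauge transformations, and group averaging over them, require a self-adjoint extension. We call the system *anomalous* if no such extension commutes with (4.1). When an invariant extension $\tilde C$ exists, $\phi_1$ and $y^0\tilde C$ generate a unitary representation of the affine gauge group that commutes with the Poincaré group. Rescaling a constraint by a phase space function can change its self-adjointness [11], so all our statements refer to the proper time normalisation (2.3), which is that of Ref. [6].

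Self-adjoint extensions correspond to unitary maps between the deficiency spaces $\mathcal N_\pm=\ker(C^*\mp i)$. An extension is invariant exactly when its unitary map intertwines the group actions [14]. Here $\mathcal N_\pm=\int^\oplus dP\,\mathcal N_\pm(P)$, where $\mathcal N_\pm(P)$ are the deficiency spaces of the operator $C_P$ at fixed momentum. By Mackey's theory [15], two such representations are equivalent exactly when almost all their fibres are equivalent under the little group $L_P$. Therefore

$$\text{no anomaly}\iff \mathcal N_+(P)\simeq\mathcal N_-(P)\ \text{ under } L_P,\ \text{ for almost all }P.\tag{4.5}$$

For translation invariance alone, equality of the dimensions is necessary and sufficient. The light-cone has measure zero, so we need only consider $L_P=SO(d)$ and $L_P=SO_0(1,d-1)$.

Put $\delta=(-1)^{\lfloor d/2\rfloor}$ and suppose that $h$ has a reversal of determinant $\delta$. This is true if parity is conserved. It is also true if $D$ is odd and $N=d$, since then $d$ is even and $\det r_0=(-1)^{d/2}$.

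Choose an orthochronous $\sigma$ that fixes $P$ and has $\det\sigma=\delta$. For $d\ge2$, either the identity or a reflection in a space-like direction orthogonal to $P$ will do, and for $d=1$ we take $\sigma=1$. The operator (4.3) commutes with $C_P$. Being antilinear, it maps $\mathcal N_+(P)$ onto $\mathcal N_-(P)$, and it obeys $\theta U(g)\theta^{-1}=U(\sigma g\sigma^{-1})$. So if $T$ is the representation of $L_P$ on $\mathcal N_+(P)$, the one on $\mathcal N_-(P)$ is equivalent to

$$T^\sigma(g)=\overline{T(\sigma^{-1}g\sigma)} .\tag{4.6}$$

It remains to show that $T^\sigma\simeq T$. Almost every $g\in L_P$ is a product of rotations, and at most one boost, in $\lfloor d/2\rfloor$ mutually orthogonal planes of $P^\perp$. Reversing one space-like axis in each plane defines an orthochronous matrix $\sigma_g$, of determinant $\delta$, with $\sigma_g^{-1}g\sigma_g=g^{-1}$. Since $\sigma_g^{-1}\sigma\in L_P$, the element $\sigma^{-1}g\sigma$ is conjugate to $g^{-1}$ within $L_P$.

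The group $L_P$ is abelian, or connected semisimple with finite centre. By Harish-Chandra's theorems [16], each irreducible unitary representation is determined by its character, which is a locally integrable class function. For irreducible $T$ the character of $T^\sigma$ is, almost everywhere,

$$\overline{\mathrm{ch}_T(\sigma^{-1}g\sigma)}=\overline{\mathrm{ch}_T(g^{-1})}=\mathrm{ch}_T(g).\tag{4.7}$$

Hence $T^\sigma\simeq T$. This extends to any $T$ by decomposing it into a direct integral of irreducible representations. By (4.5) we have established result (a):

*If a regular action (2.1) is parity invariant, or if $D$ is odd, then for every admissible ordering the constraint has a Poincaré invariant self-adjoint extension.*

Almost every fibre in the spectral decomposition of this extension carries a unitary Poincaré representation. The fibre at the spectral value $\lambda$ is the physical Hilbert space of the Lagrangian $\mathcal L-\lambda$. Physical states thus have a spin as well as a mass.

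As an illustration, take the reduction of Polyakov's string, $\mathcal L=m+\alpha k_1^2$, with $\alpha>0$ and $D\geq3$. In the rest frame of a state of mass $M>0$, the constraint reads

$$\big(-\hbar^2\Delta+4\alpha Mw\big)\psi=4\alpha m\,\psi .\tag{4.8}$$

The operator on the left has a discrete spectrum. For each spin $\ell$, its eigenvalues increase continuously and strictly with $M$, and diverge as $M\to\infty$. As $M\to0$, the min-max principle shows that each tends to $\hbar^2(D-2)^2/4$, the bottom of the continuous spectrum of $-\hbar^2\Delta$. If $16\alpha m>\hbar^2(D-2)^2$, there is therefore exactly one mass for each spin and each radial quantum number.

## 5. The Chiral Anomaly

Only parity violating actions in even dimensions remain. Take $D=2$, with $n=(\cosh u,\sinh u)$ and $k_1=du/ds$. A boost invariant ordering is a real function $f(\nu)$ of $\nu=-i\partial_u$, the natural choice being $f(\nu)=h(\hbar\nu)$. We assume that, up to a bounded term, $f$ is smooth and obeys

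$$|f^{(l)}(\nu)|\le c_l\,(1+|\nu|)^{-l}\,W(\nu)\quad(l\geq1),\qquad W=\sqrt{1+f^2}.\tag{5.1}$$

Bounded symmetric terms do not change deficiency indices [17], so we drop that term. Integrating the bound on $(\ln W)'$ gives

$$W(\nu)\le W(\nu')\,(1+|\nu-\nu'|)^{c}\tag{5.2}$$

for some $c$. Define

$$\epsilon_\pm=1\ \text{ if }\ \int_0^\infty\frac{d\nu}{W(\pm\nu)}<\infty,\qquad \epsilon_\pm=0\ \text{ otherwise}.\tag{5.3}$$

We work with the Fourier transform $\psi(\nu)$, on which $u=i\,d/d\nu$ and $e^{su}\psi(\nu)=\psi(\nu+is)$. For time-like $P$, a boost gives $C_P=\mp M\cosh u+f(\nu)$. This commutes with the complex conjugation of $\psi(\nu)$, so its deficiency indices are equal. For space-like $P$, a boost gives

$$C_b=b\sinh u+f(\nu),\qquad b=\mathrm{sign}(P^1)\sqrt{P^2}.\tag{5.4}$$

We shall prove that the deficiency indices of this operator are

$$(n_+,n_-)=(\epsilon_+,\epsilon_-)\ \text{ for }b>0,\qquad (n_+,n_-)=(\epsilon_-,\epsilon_+)\ \text{ for }b<0 .\tag{5.5}$$

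Complex conjugation sends $b$ to $-b$ and exchanges the indices. The reflection $\nu\to-\nu$ sends $(b,f(\nu))$ to $(-b,f(-\nu))$ and preserves them. It is therefore enough to prove $n_+=\epsilon_+$ for $b>0$. Conjugation combined with $C_b\to-C_b$ also shows that $f$ and $-f$ give the same indices.

We begin with the domain of $C_b^*$. If $\psi$ belongs to it, then $(\sinh u+i)\psi$ lies in the weighted space $WL^2(d\nu)$. For $|s|\le1$, the function $A_s(u)=e^{su}/(\sinh u+i)$ and each of its derivatives are bounded uniformly in $s$. Its repeated commutators with $\nu$ are thus bounded. The blocks of $A_s$ between unit intervals of $\nu$ then decrease faster than any power of their separation. By (5.2) and Schur's test, $A_s$ is uniformly bounded on $WL^2$.

It follows that $\psi$ is analytic for $|\mathrm{Im}\,\nu|<1$, that $\psi(\cdot+is)$ is bounded in $WL^2$ for $|s|\le1$, and that

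$$C_b^*\psi(\nu)=\frac b2\big[\psi(\nu+i)-\psi(\nu-i)\big]+f(\nu)\psi(\nu).\tag{5.6}$$

After division by a power of $\nu+2i$, $\psi$ belongs to the Hardy space of the strip. This justifies the following contour integrals.

Introduce

$$\rho_\pm(\nu)=|\psi(\nu\pm i/2)|^2,\qquad Z_\pm(\nu)=\overline{\psi(\nu)}\,\psi(\nu\pm i),\qquad j=\rho_++\rho_- .\tag{5.7}$$

The function $\overline{\psi(\bar\zeta)}\,\psi(\zeta+i)$ is analytic for $-1<\mathrm{Im}\,\zeta<0$. It equals $Z_+$ on the upper edge, $\overline{Z_+}$ on the lower edge and $\rho_+$ on the middle line. Integrate it around the strip against $\mathrm{sech}\,\pi(\zeta-\nu_0)$, and against

$$\Gamma(\zeta)=\tanh\pi(\zeta-\nu_1)-\tanh\pi(\zeta-\nu_2).$$

Do the same with $\psi(\zeta)$ replaced by $\overline{\psi(\bar\zeta)}$. The residues give

$$\rho_\pm(\nu_0)=\int d\nu\ \mathrm{sech}\,\pi(\nu-\nu_0)\,\mathrm{Re}\,Z_\pm,\qquad \rho_\pm(\nu_2)-\rho_\pm(\nu_1)=\pm\int d\nu\ \Gamma\ \mathrm{Im}\,Z_\pm .\tag{5.8}$$

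Combined with (5.6), these yield two exact identities:

$$\frac b2(\rho_+-\rho_-)(\nu_0)=\int d\nu\ \mathrm{sech}\,\pi(\nu-\nu_0)\,\big[\mathrm{Re}(\bar\psi\,C_b^*\psi)-f|\psi|^2\big],\tag{5.9}$$

$$b\,\big[j(\nu_2)-j(\nu_1)\big]=2\int d\nu\ \Gamma\ \mathrm{Im}(\bar\psi\,C_b^*\psi).\tag{5.10}$$

By (5.10), the non-negative flux $j$ has finite limits at both ends, and

$$b\,\big[j(+\infty)-j(-\infty)\big]=4\,\mathrm{Im}\langle\psi,C_b^*\psi\rangle .\tag{5.11}$$

Moreover $Z_\pm/W$ is integrable by the Cauchy-Schwarz inequality. The first formula in (5.8), together with (5.2), then gives

$$\int d\nu\ \frac{j(\nu)}{W(\nu)}<\infty .\tag{5.12}$$

Suppose that $\epsilon_+=0$. Then (5.12) forces $j(+\infty)=0$. If $C_b^*\psi=i\psi$, (5.11) gives $4\|\psi\|^2=-b\,j(-\infty)\le0$. Hence $n_+=0$.

Suppose now that $\epsilon_+=1$. By (5.2), $W\to\infty$ as $\nu\to+\infty$. So $f$ eventually has a fixed sign, which we may take to be negative.

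Assume that $\ker(C_b^*-i)$ contains a two-dimensional subspace. Letting $\nu_1\to-\infty$ in (5.10) shows that $b\,j(\nu_0)\geq2\|\psi\|^2$ throughout this subspace, for all large $\nu_0$. For each such $\nu_0$, the subspace contains a unit vector with $\psi(\nu_0+i/2)=0$. For that vector $j(\nu_0)=\rho_-(\nu_0)$, and (5.9) gives

$$1\le\frac b2\,j(\nu_0)\le\sup_\nu\ \big[f(\nu)\,\mathrm{sech}\,\pi(\nu-\nu_0)\big].\tag{5.13}$$

Since $f$ is polynomially bounded and eventually negative, the right-hand side tends to zero as $\nu_0\to\infty$. This contradiction proves $n_+\le1$.

To show $n_+\geq1$, we construct a state with non-zero flux. Put $v=\ln(2W/b)$, so that $v^{(l)}=O((1+|\nu|)^{-l})$ for $l\geq1$. Choose a real even function $\beta\in C_c^\infty(\mathbb R)$ equal to 1 near the origin, and define

$$\tilde v=\beta(u)\,v,\qquad \Omega'=-i\,\beta(u)\,\frac{u}{e^u-1}\ v .\tag{5.14}$$

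Both are convolutions of $v$ with entire kernels that decrease rapidly in horizontal strips. They have the following properties.

- The first kernel has unit integral and vanishing higher moments. By Taylor's formula, $\tilde v-v$ decreases faster than any power.
- The second kernel has integral $-i$, and $v'$ is bounded. Hence $\Omega'(\nu+is)=-iv(\nu)+O(1)$ for $|s|\le2$.
- Any primitive $\Omega$ obeys $\Omega(\nu+i)-\Omega(\nu)=iu^{-1}(e^u-1)\,\Omega'=\tilde v(\nu)$.
- Since $u/(e^u-1)=\frac u2\coth\frac u2-\frac u2$, and the first term is real and even, $\mathrm{Re}\,\Omega'=-\tilde v'/2$ on the real axis.

We choose the primitive with $\mathrm{Re}\,\Omega=-\tilde v/2$ on the real axis. The entire function $E=e^\Omega$ then satisfies

$$\frac b2\,E(\nu+i)=\big[W(\nu)+O(1)\big]E(\nu),\qquad |E(\nu+is)|\asymp W(\nu)^{s-1/2}\quad(|s|\le2),\tag{5.15}$$

where $\asymp$ means that the ratio lies between two positive constants.

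Take $\psi=E/(1+e^{-\nu})$. It is analytic and polynomially bounded for $|\mathrm{Im}\,\nu|\le2$, and exponentially small at $-\infty$. It is square integrable because $\epsilon_+=1$. Near $+\infty$ we have $f=-W+O(1)$, so the right-hand side of (5.6) is $O(W^{-1/2})$ and is also square integrable. Shifting contours against test functions shows that $\psi$ lies in the domain of $C_b^*$.

By (5.15), $j(+\infty)>0=j(-\infty)$, and so $\mathrm{Im}\langle\psi,C_b^*\psi\rangle>0$. In von Neumann's decomposition of $\psi$, this quantity equals $\|\psi_+\|^2-\|\psi_-\|^2$, where $\psi_\pm\in\ker(C_b^*\mp i)$. Hence $n_+\geq1$, which completes the proof of (5.5).

The little group is trivial in two dimensions, so (4.5) gives result (b):

*A two-dimensional rigid particle obeying (5.1) is anomalous if and only if $\epsilon_+\neq\epsilon_-$. In that case the constraint has self-adjoint extensions, but none commutes with spacetime translations.*

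Extensions exist because the two signs of $b$ together make both total indices infinite. Since $\epsilon_\pm$ depend only on the growth of $f$, no counterterm that preserves (5.1) and changes $W$ by a bounded factor can remove the anomaly. Classically $|dJ/ds|=\sqrt{b^2+h^2}$ on the constraint surface. The anomaly therefore occurs when tachyonic trajectories reach infinity in finite proper time in one direction only.

An example is the smooth and strictly convex Lagrangian

$$\mathcal L=m+\alpha k_1^2+\gamma\,e^{\kappa k_1},\qquad \alpha,\gamma,\kappa>0 .\tag{5.16}$$

Here $J=-2\alpha k_1-\gamma\kappa e^{\kappa k_1}$ and $dh/dJ=k_1$. As $J\to+\infty$, $h=m-J^2/4\alpha$ up to exponentially small terms. As $J\to-\infty$, $h\sim-\kappa^{-1}|J|\ln|J|$, and $(J\,d/dJ)^lk_1$ is bounded for $l\geq1$. Thus (5.1) holds, with $\epsilon_+=1$ and $\epsilon_-=0$. The model is anomalous for every $\gamma>0$, although the action with $\gamma=0$ is not.

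Finally, let $D=4$ and give the particle an internal spin one orthogonal to its velocity. At fixed $P$, the wave function is then a square integrable complex one-form on $H^3$. We define the model by the constraint

$$C=P\cdot n+f(\mathrm{curl}),\tag{5.17}$$

with $f$ as in (5.1). The operator $\mathrm{curl}=*d$ is real, $G$-invariant and essentially self-adjoint on compactly supported forms [13]. Thus $C_P$ commutes with complex conjugation, and translation invariant self-adjoint extensions always exist.

For space-like $P$ with $b=\sqrt{P^2}$, write the metric of $H^3$ as $du^2+\cosh^2u\,ds^2_{H^2}$, so that $P\cdot n=b\sinh u$. The Casimir operator of $L_P=SO_0(1,2)$ acts on the components of a form as the Hodge Laplacian of $H^2$. There are no square integrable harmonic functions on $H^2$. In the disc model, the square integrable harmonic one-forms are spanned by $z^{l-1}dz$ and their conjugates, with rotation weights $\pm l$ for $l\geq1$.

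Let $\Pi$ project onto the states with zero Casimir and positive weight. The norm of a one-form is conformally invariant in two dimensions, so the range of $\Pi$ is $L^2(du)\otimes\mathcal O$, where $\mathcal O\neq0$ is the space of square integrable holomorphic one-forms. Being built from the action of $L_P$, $\Pi$ commutes with $\sinh u$, with curl and with every intertwiner.

For $\omega\in\mathcal O$ we have $d\omega=0$ and $*\omega=-i\omega$ on $H^2$. With a suitable orientation, therefore,

$$\mathrm{curl}\,\big(a(u)\,\omega\big)=-i\,a'(u)\,\omega .\tag{5.18}$$

So $C_P$ acts as $C_b\otimes1$ on the range of $\Pi$. The projections of test forms are smooth and compactly supported in $u$. They include $a(u)\omega$ for every $a\in C_c^\infty(\mathbb R)$ and a dense set of $\omega\in\mathcal O$. The deficiency spaces in this sector are thus those of $C_b\otimes 1$, and (5.5) gives

$$\Pi\,\mathcal N_\pm(P)\simeq\mathbb C^{\epsilon_\pm}\otimes\mathcal O .\tag{5.19}$$

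If $\epsilon_+\neq\epsilon_-$, exactly one of these spaces vanishes, and the equivalence (4.5) fails for every space-like $P$. This is result (c):

*For $\epsilon_+\neq\epsilon_-$, the four-dimensional constraint (5.17) has self-adjoint extensions that commute with translations, but none of them commutes with the Lorentz group.*

## 6. Conclusions

Confining the velocity to the interior of the light-cone does not by itself produce an anomaly. The commutator found in Refs. [6,7] is cancelled by the counterterm $\hbar^2/4(1+\vec y^{\,2})$, and the anomalies expected there for the degenerate case and for regular parity invariant actions with torsion are absent. The obstruction that does exist is an inequivalence between the two deficiency representations of the constraint. As with gravitational anomalies in field theory [18], it requires an even dimension and parity violation. In the examples above it is carried by the tachyonic sector.

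Some questions remain open. The four-dimensional example uses an internal spin, and we have not decided whether an action of the pure form (2.1) can be anomalous for even $D\geq4$. Singular actions other than the degenerate one, and actions containing derivatives of the curvatures, were not treated. Invariant extensions also need not be unique. For $\mathcal L=m+\alpha k_1^2$ in two dimensions, (5.5) leaves one free phase for each tachyonic orbit.

The argument of Ref. [6] against Polyakov's rigid strings rested on an anomaly of their collapsed configurations. These have a parity invariant action and are not anomalous, so that argument fails. This does not establish the consistency of the strings, since the known tachyonic solutions [3,7] are untouched by our results.

## REFERENCES

[1] A. M. Polyakov, Nucl. Phys. **B268** (1986) 406; H. Kleinert, Phys. Lett. **B174** (1986) 335.

[2] A. Nersessian, hep-th/9805009; R. Capovilla, J. Guven and E. Rojas, hep-th/0111014.

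[3] V. V. Nesterenko, A. Feoli and G. Scarpetta, hep-th/9408071.

[4] M. S. Plyushchay, Mod. Phys. Lett. **A3** (1988) 1299; Int. J. Mod. Phys. **A4** (1989) 3851; Phys. Lett. **B253** (1991) 50.

[5] V. V. Nesterenko, J. Phys. **A22** (1989) 1673; Yu. A. Kuznetsov and M. S. Plyushchay, Nucl. Phys. **B389** (1993) 181.

[6] J. Govaerts, *A Quantum Anomaly for Rigid Particles*, hep-th/9207068.

[7] J. Govaerts, *Relativistic Rigid Particles: Classical Tachyons and Quantum Anomalies*, hep-th/9207110.

[8] B. S. DeWitt, Rev. Mod. Phys. **29** (1957) 377.

[9] J. G. Esteve, Phys. Rev. **D34** (1986) 674.

[10] N. P. Landsman, dg-ga/9601009.

[11] J. Louko and E. Martínez-Pascual, arXiv:1107.1092.

[12] See for example J. Adams, Compositio Math. **150** (2014) 2127.

[13] P. R. Chernoff, J. Funct. Anal. **12** (1973) 401.

[14] A. Ibort, F. Lledó and J. M. Pérez-Pardo, arXiv:1402.5537, Section 3.

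[15] G. W. Mackey, *The Theory of Unitary Group Representations* (University of Chicago Press, 1976).

[16] See A. W. Knapp, *Representation Theory of Semisimple Groups* (Princeton University Press, 1986), Chapter X.

[17] N. I. Akhiezer and I. M. Glazman, *Theory of Linear Operators in Hilbert Space*, Vol. II (Ungar, 1963).

[18] L. Alvarez-Gaumé and E. Witten, Nucl. Phys. **B234** (1984) 269.
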